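\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\bp}{\mathbf P}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the fluid limit of loss queues]{A Short Proof of the Volterra-Skorokhod Fluid Limit of Loss Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $G_t/G/n/n$ loss queue is an infinite-server queue from which the blocked customers have been deleted. Wang and Chakraborty proved that its fluid limit is a reflection of the infinite-server fluid limit, with the regulator convolved with the service survival function. We give a short proof of their theorem in full generality. Count each admitted customer by its actual departure and each blocked customer by its expected departure. The resulting process is nondecreasing, and its centering does not depend on who is blocked. Azuma's inequality at fixed times therefore gives its uniform convergence, and the same lemma gives the infinite-server limit. Existence, uniqueness and Lipschitz continuity of the reflection follow from one inequality for the regulator. The proof needs neither resolvents nor empirical process theory, and it allows ties among arrivals and departures.
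\end{abstract}

\maketitle

\section{Introduction}
Skorokhod reflection keeps a path $\psi$ below the level $1$ by subtracting a nondecreasing regulator that grows only at that level. The regulator is the running maximum of $(\psi-1)^+$ \cite{skorokhod,tanaka}. It depends continuously on $\psi$, and hence a limit theorem for the input of a queue passes to the queue itself \cite{whitt}.

In a loss queue the effect of the regulator fades, since a blocked customer would eventually have left anyway. If $G$ is the service distribution and $K=1-G$, the appropriate constraint is
\[
\hat\rho(t)=\rho(t)-\int_0^tK(t-u)\,d\eta(u)\leq1,
\]
with $\eta$ growing only when $\hat\rho=1$. Wang and Chakraborty \cite{WC26} call this the \emph{Volterra-Skorokhod problem} and write $\hat\rho=\Gamma_K(\rho)$. Their main result \cite[Theorem 4.4]{WC26} concerns the scaled occupancy $\bar N^n$ of the $G_t/G/n/n$ queue, the scaled occupancy $\rho^n$ of the infinite-server queue with the same customers, and the fluid limit $\rho$ of the latter. It states that, under a functional strong law for the arrivals,
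\[
\|\bar N^n-\Gamma_K(\rho^n)\|_T\to0\quad\text{and}\quad\|\bar N^n-\Gamma_K(\rho)\|_T\to0\qquad\text{a.s.}
\]
Their proof constructs $\Gamma_K$ through the resolvent of a signed measure. It writes $\bar N^n$ as the reflection of $\rho^n$ plus an error, and bounds the error by an optional skipping lemma, a Vapnik-Chervonenkis inequality, and a union bound over the number of blocked customers. The convergence of $\rho^n$ is quoted from the literature.

We keep their representation of $\bar N^n$ as a reflection and remove all five of these ingredients. The main observation is that the input of this reflection equals the scaled arrival process minus
\[
\frac1n\sum_{i\text{ admitted}}\1_{\{T_i+S_i\leq t\}}+\frac1n\sum_{i\text{ blocked}}G(t-T_i),
\]
where $T_i$ and $S_i$ are the arrival and service times. This process is nondecreasing in $t$. For fixed $t$, it differs from $\frac1n\sum_iG(t-T_i)$, which involves no blocking, by a sum of small martingale differences. It therefore converges pointwise, and then uniformly by monotonicity. On the deterministic side we solve for $\eta$ instead of $\hat\rho$, so that no convolution has to be inverted.

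The whole argument consists of Theorem~\ref{thm:vsp}, Lemma~\ref{lem:dep} and Theorem~\ref{thm:fluid}. Beyond textbook measure theory and Banach's fixed point theorem, it quotes only the classical Skorokhod formula and the Azuma-Hoeffding inequality. The no-ties hypothesis of \cite{WC26} is not needed. Three brief corollaries, which the main proof does not use, give the resolvent form of $\Gamma_K$, the minimality of the regulator, and the thinning form of the limit.

Several of the devices are borrowed. Solving a reflection problem by a contraction for its regulator is the method of Harrison and Reiman \cite{HR}. The weighted norm is due to Bielecki \cite{bielecki} and is also used in \cite{WC26}. Kang \cite{kang} combines the one-dimensional Skorokhod map with a contraction to obtain a measure-valued fluid limit for a retrial model that includes the loss queue. Centering service indicators at their conditional means is standard for infinite-server and many-server queues \cite{KP,reed}, and Reed \cite{reed} represents the $G/GI/N$ queue through a Lipschitz convolution map.

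Nearest to Lemma~\ref{lem:dep} is an argument in the earlier paper \cite[Section 3]{WC25} of Wang and Chakraborty. For Poisson arrivals and a service density, it already uses martingales with $t$ frozen and recovers the supremum over $t$ by monotonicity. There, admissions and departures are compensated separately. The compensators depend on the blocking, and the proof goes through equicontinuity, weak-star subsequential limits and a discontinuous Volterra equation. What we add is the inclusion of the expected departures of blocked customers in the monotone process. Its limit is then known in advance, and no compactness argument is required.

Section~\ref{sec:prelim} collects notation and classical facts. Section~\ref{sec:vsp} constructs $\Gamma_K$, Section~\ref{sec:queue} proves the fluid limit, and Section~\ref{sec:conclusion} comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

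\subsection{Function spaces and convolution}
Fix $T>0$. Let $\cd$ be the Banach space of c\`adl\`ag functions $f:[0,T]\to\R$ with the norm $\|f\|_T=\sup_{t\leq T}|f(t)|$. A \emph{kernel} is a function $K\in\cd$ of bounded variation with $K(0)=1$. Put $G=1-K$, and let $\mu$ be the finite signed measure on $(0,T]$ with $\mu((0,t])=G(t)$. We set $G$, and every function convolved with $\mu$, equal to zero at negative arguments. For $f\in\cd$ define
\[
(\mu*f)(t):=\int_{(0,T]}f(t-s)\,\mu(ds),\qquad t\in[0,T].
\]
Then $(\mu*f)(0)=0$. By dominated convergence $\mu*f\in\cd$, and $\mu*f$ is continuous if $f$ is continuous with $f(0)=0$. If $f\in\cd$ is nondecreasing with $f(0)=0$, Fubini's theorem on the set $\{u+s\leq t\}$ gives
\begin{equation}\label{eq:fubini}
\int_0^tG(t-u)\,df(u)=(\mu*f)(t),\qquad\text{and hence}\qquad\int_0^tK(t-u)\,df(u)=f(t)-(\mu*f)(t).
\end{equation}
Here and below $\int_0^t$ includes the endpoint $t$.

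\subsection{Weighted norm}
By dominated convergence we may fix $\lambda\geq0$ with $\int_{(0,T]}e^{-\lambda s}\,|\mu|(ds)\leq\frac12$. Let $\|f\|_{\lambda,T}:=\sup_{t\leq T}e^{-\lambda t}|f(t)|$. Then
\begin{equation}\label{eq:norm}
e^{-\lambda T}\|f\|_T\leq\|f\|_{\lambda,T}\leq\|f\|_T,\qquad\|\mu*f\|_{\lambda,T}\leq\tfrac12\|f\|_{\lambda,T},
\end{equation}
where the last bound follows from $e^{-\lambda t}|f(t-s)|\leq e^{-\lambda s}\|f\|_{\lambda,T}$.

\subsection{Two classical facts}\label{sec:facts}
The Azuma-Hoeffding inequality \cite{azuma,hoeffding} states that martingale differences $X_1,\dots,X_m$ with $|X_i|\leq1$ satisfy
\begin{equation}\label{eq:azuma}
\bp\big(|X_1+\dots+X_m|\geq x\big)\leq2e^{-x^2/(2m)},\qquad x>0.
\end{equation}
P\'olya's lemma states that if nondecreasing functions $f_n$ on $[0,T]$ converge to a continuous $f$ at all rational multiples of $T$ in $[0,T]$, then $\|f_n-f\|_T\to0$. Indeed, for every $k\geq1$ monotonicity gives
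\[
\|f_n-f\|_T\leq\max_{0\leq j\leq k}\big|(f_n-f)(jT/k)\big|+\sup_{|t-s|\leq T/k}|f(t)-f(s)|.
\]

\section{Volterra-Skorokhod problem}\label{sec:vsp}
An \emph{input} is a function $\rho\in\cd$ with $\rho(0)\leq1$.

\begin{definition}[\cite{WC26}]\label{def:vsp}
A pair $(\hat\rho,\eta)\in\cd^2$ solves the Volterra-Skorokhod problem with kernel $K$ and input $\rho$ if
\begin{enumerate}[label=\arabic*.]
\item $\hat\rho(t)=\rho(t)-\int_0^tK(t-u)\,d\eta(u)$ on $[0,T]$,
\item $\hat\rho\leq1$,
\item $\eta$ starts at $0$ and is nondecreasing,
\item the measure $d\eta$ gives no mass to $\{t:\hat\rho(t)<1\}$.
\end{enumerate}
\end{definition}

The case $K\equiv1$ is the classical Skorokhod problem. For every input $\psi$ it has exactly one solution \cite{skorokhod,tanaka,KLRS}, namely $(\Gamma(\psi),R(\psi))$ with
\[
R(\psi)(t):=\sup_{0\leq s\leq t}(\psi(s)-1)^+,\qquad\Gamma(\psi):=\psi-R(\psi).
\]
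Since $|R(\psi_1)(t)-R(\psi_2)(t)|\leq\sup_{s\leq t}|\psi_1(s)-\psi_2(s)|\leq e^{\lambda t}\|\psi_1-\psi_2\|_{\lambda,T}$, the map $R$ is $1$-Lipschitz in the weighted norm.

\begin{theorem}\label{thm:vsp}
For every kernel $K$ and input $\rho$, the Volterra-Skorokhod problem has exactly one solution, denoted $(\Gamma_K(\rho),\eta)$. The regulator is the unique solution in $\cd$ of
\begin{equation}\label{eq:fixed}
\eta=\Phi_\rho(\eta):=R(\rho+\mu*\eta).
\end{equation}
For two inputs $\rho_1,\rho_2$ with regulators $\eta_1,\eta_2$,
\begin{equation}\label{eq:lip}
\|\eta_1-\eta_2\|_T\leq2e^{\lambda T}\|\rho_1-\rho_2\|_T,\qquad
\|\Gamma_K(\rho_1)-\Gamma_K(\rho_2)\|_T\leq4e^{\lambda T}\|\rho_1-\rho_2\|_T.
\end{equation}
\end{theorem}
\begin{proof}
Given Condition~3, identity \eqref{eq:fubini} turns Condition~1 into $\hat\rho=(\rho+\mu*\eta)-\eta$. Thus Conditions~1 to 4 say exactly that $(\hat\rho,\eta)$ solves the classical problem for the input $\rho+\mu*\eta$. Equivalently, \eqref{eq:fixed} holds and $\hat\rho=\rho+\mu*\eta-\eta$. By \eqref{eq:norm} and the Lipschitz property of $R$, for all $f_1,f_2\in\cd$,
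\begin{equation}\label{eq:contraction}
\|\Phi_{\rho_1}(f_1)-\Phi_{\rho_2}(f_2)\|_{\lambda,T}\leq\|\rho_1-\rho_2\|_{\lambda,T}+\tfrac12\|f_1-f_2\|_{\lambda,T}.
\end{equation}
Taking $\rho_1=\rho_2=\rho$ shows that $\Phi_\rho:\cd\to\cd$ is a contraction, so it has a unique fixed point. Taking $f_i=\eta_i$ gives $\|\eta_1-\eta_2\|_{\lambda,T}\leq2\|\rho_1-\rho_2\|_{\lambda,T}$. The three terms of $\Gamma_K(\rho)=\rho+\mu*\eta-\eta$ are therefore Lipschitz in $\rho$ for the weighted norm, with constants $1$, $1$ and $2$. Now \eqref{eq:lip} follows from \eqref{eq:norm}.
\end{proof}

By uniqueness, solutions for different horizons agree where both are defined, so the problem on $[0,\infty)$ is solved as well. The fluid limit requires nothing more from this section. The next two corollaries recover the rest of \cite[Theorem 3.5]{WC26} and the order properties in \cite[Theorem 3.17 and Corollary 3.18]{WC26}.

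\begin{corollary}\label{cor:resolvent}
Let $r=\sum_{k\geq1}\mu^{*k}$ be the resolvent of $\mu$ on $[0,T]$. Then $\Gamma_K(\rho)$ is the only $f\in\cd$ with $f=\Gamma(\rho+r*\rho-r*f)$.
\end{corollary}
\begin{proof}
The series converges because $|\mu|^{*k}([0,T])\leq e^{\lambda T}2^{-k}$, and the maps $g\mapsto g-\mu*g$ and $g\mapsto g+r*g$ are inverse to each other on $\cd$. Hence $f=\rho+\mu*g-g$ is a bijective change of variable, with $g=(\rho-f)+r*(\rho-f)$. It gives $\rho+r*\rho-r*f=f+g=\rho+\mu*g$, and so the equation for $f$ becomes $g=\Phi_\rho(g)$.
\end{proof}

\begin{corollary}\label{cor:min}
Let $K$ be nonincreasing, and let $\eta$ be the regulator for $\rho$. Then $\eta\leq\xi$ for every nondecreasing $\xi\in\cd$ with $\xi(0)=0$ and $\rho-\int_0^\cdot K(\cdot-u)\,d\xi(u)\leq1$. In particular, $\rho_1\leq\rho_2$ implies $\eta_1\leq\eta_2$.
\end{corollary}
\begin{proof}
We argue as for reflection in the orthant \cite[Section 14.2]{whitt}. By \eqref{eq:fubini}, $\rho+\mu*\xi-1\leq\xi$. As $\xi$ is nonnegative and nondecreasing, $\Phi_\rho(\xi)\leq\xi$. Since $\mu\geq0$, the map $\Phi_\rho$ preserves order, and hence $\xi\geq\Phi_\rho^k(\xi)\to\eta$. For the last claim take $\rho=\rho_1$ and $\xi=\eta_2$.
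\end{proof}

\section{Fluid Limits of Loss Queues}\label{sec:queue}

\subsection{Model and fluid limit}
From now on $G$ is the service distribution function, $K=1-G$, and $\mu$ is the service law restricted to $(0,T]$. We omit the superscript $n$ on quantities indexed by customers.

\begin{assumption}\label{asm}
The systems $n=1,2,\dots$ share one probability space and satisfy the following.
\begin{enumerate}[label=\roman*.,wide,labelindent=0pt]
\item Customers arrive at times $0<T_1\leq T_2\leq\cdots$, with $T_i=\infty$ if there is no $i$-th arrival. The counting process $A^n(t)=\sum_i\1_{\{T_i\leq t\}}$ is finite, and $\bar A^n:=A^n/n$ satisfies $\|\bar A^n-\Lambda\|_T\to0$ a.s. Here $\Lambda$ is deterministic, continuous and nondecreasing, with $\Lambda(0)=0$.
\item The service times $S_1,S_2,\dots$ are i.i.d.\ with distribution function $G$, where $G(0)=0$, and are independent of $A^n$.
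\item The system starts empty and has $n$ servers and no waiting room. The indicator that customer $i$ is blocked is given recursively by
\begin{equation}\label{eq:block}
\beta_i=\1\Big\{\sum_{j<i}(1-\beta_j)\1_{\{T_j+S_j>T_i\}}\geq n\Big\}.
\end{equation}
\end{enumerate}
\end{assumption}

\begin{remark}
In \cite[Assumption 4.1]{WC26} it is also required that no arrival coincide with another arrival or with a service completion. In that case the sum in \eqref{eq:block} is the occupancy just before $T_i$, and the two models are the same. When ties occur, \eqref{eq:block} handles departures first and then arrivals in the order of their indices.
\end{remark}

The scaled occupancies of the loss queue and of the infinite-server queue are
\[
\bar N^n(t)=\frac1n\sum_i(1-\beta_i)\1_{\{T_i\leq t<T_i+S_i\}},\qquad
\rho^n(t)=\frac1n\sum_i\1_{\{T_i\leq t<T_i+S_i\}}.
\]
The scaled number of blocked customers and the limiting input are
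\[
\bar\eta^n(t)=\frac1n\sum_i\beta_i\1_{\{T_i\leq t\}},\qquad
\rho(t)=\int_0^tK(t-u)\,d\Lambda(u)=\Lambda(t)-(\mu*\Lambda)(t).
\]
Let $\cf_i:=\sigma(A^n,S_1,\dots,S_i)$ for $i\geq0$. By \eqref{eq:block} and induction, $\beta_i$ is $\cf_{i-1}$-measurable. The next lemma holds for every blocking rule with this property.

\begin{lemma}\label{lem:dep}
Under Assumption~\ref{asm}, for each $n$ let $b_i\in\{0,1\}$ be $\cf_{i-1}$-measurable for all $i\geq1$, and set
\[
D^n_b(t):=\frac1n\sum_i\Big[(1-b_i)\1_{\{T_i+S_i\leq t\}}+b_i\,G(t-T_i)\Big].
\]
Then $\|D^n_b-\mu*\Lambda\|_T\to0$ a.s.
\end{lemma}
\begin{proof}
Fix $t\in[0,T]$. By \eqref{eq:fubini}, $(\mu*\bar A^n)(t)=\frac1n\sum_iG(t-T_i)$, and hence
\begin{equation}\label{eq:mart}
D^n_b(t)=(\mu*\bar A^n)(t)+\frac1n\sum_iX_i,\qquad X_i:=(1-b_i)\big(\1_{\{S_i\leq t-T_i\}}-G(t-T_i)\big).
\end{equation}
The first term is within $\|\bar A^n-\Lambda\|_T$ of $(\mu*\Lambda)(t)$. Each $X_i$ is $\cf_i$-measurable with $|X_i|\leq1$. Moreover $\E[X_i\mid\cf_{i-1}]=0$, because $b_i$ and $T_i$ are $\cf_{i-1}$-measurable and $S_i$ is independent of $\cf_{i-1}$. Fix an integer $c>\Lambda(T)$. By \eqref{eq:azuma},
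\[
\bp\Big(\Big|\frac1n\sum_{i\leq cn}X_i\Big|\geq\varepsilon\Big)\leq2e^{-\varepsilon^2n/(2c)},\qquad\varepsilon>0,
\]
and so $\frac1n\sum_{i\leq cn}X_i\to0$ a.s.\ by the Borel-Cantelli lemma. Almost surely $A^n(T)\leq cn$ for all large $n$, and then $X_i=0$ for every $i>cn$. Thus \eqref{eq:mart} gives $D^n_b(t)\to(\mu*\Lambda)(t)$ a.s.

Outside one null set this holds at all rational multiples of $T$ in $[0,T]$. Each $D^n_b$ is nondecreasing, and $\mu*\Lambda$ is continuous because $\Lambda$ is continuous with $\Lambda(0)=0$. P\'olya's lemma (Section~\ref{sec:facts}) makes the convergence uniform.
\end{proof}

\begin{theorem}\label{thm:fluid}
Under Assumption~\ref{asm}, almost surely
\[
\|\bar N^n-\Gamma_K(\rho^n)\|_T\to0,\qquad\|\bar N^n-\Gamma_K(\rho)\|_T\to0,\qquad\|\bar\eta^n-\eta\|_T\to0,
\]
where $\eta$ is the regulator for the input $\rho$.
\end{theorem}
\begin{proof}
With $b\equiv0$ we have $\rho^n=\bar A^n-D^n_0$. Put $\tilde\rho^n:=\bar A^n-D^n_\beta$. Both functions lie in $\cd$ and vanish at $0$. By Lemma~\ref{lem:dep}, both converge uniformly to $\Lambda-\mu*\Lambda=\rho$ a.s. In view of \eqref{eq:lip}, it remains to check that $(\bar N^n,\bar\eta^n)$ solves the Volterra-Skorokhod problem for $\tilde\rho^n$.

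A customer with $T_i\leq t$ contributes $\1_{\{t<T_i+S_i\}}$ to $n\tilde\rho^n(t)$ if admitted, and $K(t-T_i)$ if blocked. Later customers contribute nothing. Hence
\[
\tilde\rho^n(t)=\bar N^n(t)+\int_0^tK(t-u)\,d\bar\eta^n(u),
\]
which is Condition~1. By \eqref{eq:block}, a customer is admitted only if fewer than $n$ of its predecessors remain in service, which gives Condition~2. Condition~3 holds since $T_1>0$. Finally, $d\bar\eta^n$ is carried by the times $T_i$ with $\beta_i=1$. The customers counted in \eqref{eq:block} are all in service at such a time, so $\bar N^n(T_i)=1$. This is Condition~4.
\end{proof}

\subsection{Thinning representation}
As in \cite{WC25}, the admitted fraction of the fluid can be obtained from the queueing limit.

\begin{corollary}\label{cor:thin}
Under Assumption~\ref{asm}, there is a measurable $w:[0,T]\to[0,1]$, equal to $1$ $d\Lambda$-a.e.\ on $\{\Gamma_K(\rho)<1\}$, such that
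\[
d\eta=(1-w)\,d\Lambda,\qquad\Gamma_K(\rho)(t)=\int_0^tK(t-u)\,w(u)\,d\Lambda(u).
\]
\end{corollary}
\begin{proof}
The functions $\bar A^n-\bar\eta^n$ are nondecreasing, and hence so is their limit $\Lambda-\eta$. Thus $0\leq d\eta\leq d\Lambda$. Take $w=1-d\eta/d\Lambda$ and apply Conditions~1 and~4.
\end{proof}

Here $G$ is arbitrary. The deterministic result \cite[Theorem 4.7]{WC26} requires an absolutely continuous kernel, but it also covers arrival measures with atoms and an initial load, which we do not consider.

\section{Conclusion}\label{sec:conclusion}
The fluid limit of the loss queue follows from the contraction estimate \eqref{eq:contraction} and the decomposition \eqref{eq:mart} of a single monotone process. The first uses nothing about the queue. The second uses nothing about blocking except that the decision on a customer is made before its own service time, or any later one, is revealed.

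For this reason the independence hypothesis can be weakened. The proofs are unchanged with $\cf_{i-1}=\sigma(T_1,\dots,T_i,S_1,\dots,S_{i-1})$, provided that $S_i$ has law $G$ and is independent of this $\sigma$-field. Arrivals may therefore depend on earlier service times, and the service sequence may change with $n$.

\end{document}
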